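\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}
\title{Analytical theory of adiabatically grown integrable turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe analytically the integrable turbulence that grows from small random-phase noise when a weak pumping is added to the focusing one-dimensional nonlinear Schr\"odinger equation. This state has so far been known from simulations only. Assuming the averaging principle and a regular limit of a long box, we express its soliton content through the Fourier spectrum of the noise. Below an explicit threshold of the average intensity $N$, the turbulence is a soliton condensate given by a conformal map. Its probability density function (PDF) of intensity is exactly exponential, even when the nonlinearity is strong. For even single-humped spectra we go through the threshold to arbitrary $N$. A bound-state soliton gas then appears, and the fourth-order moment obeys $\max(2,\kappa_*N)\le\kappa_4\le\kappa_*N+m_2/N$, where $\kappa_*$ and $m_2$ are simple integrals of the noise spectrum. Rectangular and semicircular spectra are solved in closed form. For a published simulation with $\kappa_4=4.9$, the theory gives $4.84\le\kappa_4\le5.09$ with no fitting parameters.
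\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Integrable turbulence~\cite{Z09} is the statistical state of an integrable wave system in which very many degrees of freedom are excited at random. Its standard model is the focusing one-dimensional nonlinear Schr\"odinger equation (1D-NLSE). A central question is how the statistics of the wavefield, and the frequency of rogue waves in particular, depend on the way the field was prepared.

Analytical answers exist mainly in two settings:
\begin{enumerate}
\item The field is weakly nonlinear, so that perturbation theory applies~\cite{Z09,Janssen}.
\item The field is a soliton gas with a known density of states~\cite{ET}. The fourth-order moment $\kappa_4$ can then be computed~\cite{Congy24}, and equals $2$ for the Weyl and circular condensates~\cite{Congy24,TW}. The PDF of intensity was recently found for a class of bound-state gases, with the exponential PDF of the Weyl condensate taken as an input from simulations~\cite{CongyEl}.
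\end{enumerate}

Agafontsev and Zakharov~\cite{AZ20} proposed to grow the turbulence from small noise by a temporary weak pumping. They found numerically that the result is stationary, and measured $\kappa_4\approx2.12$ at weak nonlinearity. With Gelash and Mullyadzhanov~\cite{AGMZ}, they later identified a universal adiabatic regime, independent of the pumping rate, noise level and box length. In it the field tends to a bound-state soliton gas that depends on the noise spectrum. This dependence has not been calculated.

The closest theory is that of Koch, Caux and Bastianello~\cite{KCB} for slow changes of the coupling constant. They found the solitons produced at vanishing coupling from a generalized Gibbs state, and followed the later evolution by solving the equations of generalized hydrodynamics numerically. In a Gibbs state the Fourier amplitudes fluctuate. The noise of~\cite{AZ20,AGMZ} has fixed amplitudes and random phases, and the universal regime retains the memory of every amplitude, so it is a different problem.

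Here we solve this problem. Let $n(k)$ be the noise spectrum normalized to unity, $N$ the final average intensity, and
\begin{equation}\label{consts}
m_2=\int k^2n\,dk,\qquad \kappa_*=\frac{4\pi^2}{3}\int n^3\,dk .
\end{equation}
We show that each interval $dk$ of the noise turns into $dk/4\pi$ solitons per unit length, of amplitude $\sqrt2\,\pi Nn(k)$. Below a threshold $N_c$ these solitons form a condensate with exactly Gaussian one-point statistics. For even single-humped spectra, $\kappa_4>2$ if and only if $N>N_c$, and for all $N$
\begin{equation}\label{main}
\max(2,\kappa_*N)\le\kappa_4\le\kappa_*N+\frac{m_2}{N}.
\end{equation}

The derivation uses no expansion in nonlinearity and no moment closure. It does rest on two assumptions, (A1) and (A2) below, which are customary in the theories of adiabatic invariants and of soliton gases. We do not prove them, so our results are an asymptotic solution rather than a theorem about the partial differential equation. All simulation data that we quote come from~\cite{AZ20,AGMZ}.

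Section~\ref{Sec:Methods} collects the exact tools for a finite box. Section~\ref{Sec:Pumping} reduces the action of the pumping to a boundary problem, which is solved and compared with simulations in Section~\ref{Sec:Results}. We conclude in Section~\ref{Sec:Conclusions}.

\section{Analytical methods}
\label{Sec:Methods}

In a periodic box of length $L$ we consider
\begin{eqnarray}
&&i\psi_t+\psi_{xx}+|\psi|^2\psi=ib(t)\,\psi,\label{NLSE}\\
&&\psi(0,x)=A_0\sum_j\sqrt{n(k_j)\Delta k}\;e^{ik_jx+i\phi_j},\label{seed}
\end{eqnarray}
where $\Delta k=2\pi/L$, $k_j=j\Delta k$, and the phases $\phi_j$ are independent and uniform. The pumping rate $b$ may be constant or proportional to $N$, as in~\cite{AZ20}. The spectrum $n$ is continuous, piecewise smooth and positive on a bounded interval. Rapidly decaying spectra are included by a smooth cutoff at large $|k|$. The universal regime~\cite{AGMZ} requires $b\ll\Delta k^2$ and very small noise. Accordingly, we first let $A_0,b\to0$ and only then $L\to\infty$.

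With brackets for the average over space and ensemble, we write $N=\langle|\psi|^2\rangle$, $H_l=\langle|\psi_x|^2\rangle$, $H_{nl}=-\langle|\psi|^4\rangle/2$ and $E=H_l+H_{nl}$. Then $\kappa_4=2|H_{nl}|/N^2$, the nonlinearity level is $\alpha=|H_{nl}|/H_l$, and $\mathcal P(I)$ is the PDF of $I=|\psi|^2/N$.

We use the Zakharov--Shabat system in the form
\begin{equation}
\mathbf v_x=\frac12\begin{pmatrix}iz&\sqrt2\,\psi\\-\sqrt2\,\psi^*&-iz\end{pmatrix}\mathbf v,\qquad z=\xi+i\eta .
\end{equation}
In this normalization a soliton with eigenvalue $\xi+i\eta$ has wavenumber $\xi$ and amplitude $\sqrt2\,\eta$. The trace of the monodromy matrix, $D(z)=2\cos(Lp/2)$, defines the quasimomentum $p(z)$. We put $\gamma=\im p$. We need three known facts about finite-gap fields~\cite{BBEIM,Previato,FM,KT}.

(a) The equation $D^2=4$ has $g$ pairs of simple roots $z_j,z_j^*$, called branch points. Let $R=\prod_j(z-z_j)(z-z_j^*)$. Join $z_j$ to $z_j^*$ by disjoint cuts symmetric about the real axis, and let $A_j$ encircle the $j$th cut counterclockwise. Outside the cuts $p$ is single-valued and real for real $z$, and $dp$ changes sign across each cut. At infinity
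\begin{equation}\label{expansion}
p=z+\sum_{m\ge1}\frac{C_m}{z^{m}},\qquad C_1=N,\quad C_3=E,
\end{equation}
where $C_m$ are the integrals of motion per unit length. For a small field with Fourier coefficients $\psi_{k_j}$, one has $z_j\approx k_j+i\sqrt2|\psi_{k_j}|$. For a finite field the labels and cuts are defined by continuation. Since $D(z_j)=\pm2$, the continuation preserves the values
\begin{equation}\label{pzj}
p(z_j)=k_j .
\end{equation}

(b) The action variables per unit length are
\begin{equation}\label{actions}
I_j=\frac1{2\pi i}\oint_{A_j}p\,dz .
\end{equation}
They reduce to $|\psi_{k_j}|^2$ for a small field.

(c) The invariant torus with given branch points consists of the real polynomials $F,G_1,G_2$ such that
\begin{eqnarray*}
&F^2+G_1^2+G_2^2=R,&\\
&F=z^g+\dots,\quad G_1+iG_2=\sqrt2\,\psi\,z^{g-1}+\dots,&
\end{eqnarray*}
with $\psi$ taken at a fixed point $x$. Let $\mu_1,\dots,\mu_g$ be the roots of $F+iG_1$, and set $\sqrt{R(\mu_j)}=G_2(\mu_j)$. The sums $\sum_j\int^{\mu_j}z^m dz/\sqrt R$, $m=0,\dots,g-1$, are linear in the angle variables.

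From (c) we derive an exact formula for the one-point statistics on a torus. The use of separated variables for such averages goes back to Smirnov and Lukyanov~\cite{SL}; for the PDF in the defocusing 1D-NLSE see~\cite{DelVecchio}. Comparison of coefficients gives
$$
\sum_j\mu_j=\sum_j\re z_j-i\sqrt2\,\re\psi .
$$
The uniform measure in the angles is proportional to the Jacobian $\prod_{i<j}(\mu_i-\mu_j)\prod_jd\mu_j/\sqrt{R(\mu_j)}$. For small amplitudes each $\mu_j$ runs once around its own cut. Expanding the Vandermonde determinant, we find the characteristic function
\begin{eqnarray}
&&\chi(y)\equiv\big\langle e^{-i\sqrt2\,y\re\psi}\big\rangle=e^{-y\sum_j\re z_j}\,\frac{\tau(y)}{\tau(0)},\label{chi}\\
&&\tau(y)=\det\bigg[\oint_{A_j}\frac{z^me^{yz}\,dz}{\sqrt R}\bigg]_{j,\;0\le m<g}.\nonumber
\end{eqnarray}
Both sides are analytic in $\re z_j$ and $\im z_j$ while the branch points stay distinct. Hence Eq.~(\ref{chi}) holds at any amplitude.

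Let $Q_y(z)$ be the normalized average of $\prod_j(z-\mu_j)$ with the weight $\exp(y\sum_j\mu_j)$, for real $y$. Up to a factor, it is the determinant $\tau$ bordered by the column $m=g$ and the row $(1,z,\dots,z^g)$. It is a real monic polynomial. Define
$$
dW_y=e^{yz}Q_y\,dz/\sqrt R .
$$
The integral of $dW_y$ over any $A_j$ is a determinant with two equal rows, so it vanishes. Thus $W_y$ is single-valued and can be chosen real for real $z$. The same integral equals $4i\im W_y(z_j)$. The two leading coefficients of $Q_y$ and $\sqrt R$ give the behavior at infinity, and we arrive at
\begin{eqnarray}
&&\im W_y(z_j)=0,\label{Wreal}\\
&&\frac{dW_y}{dz}=e^{yz}\Big[1-\frac{\partial_y\ln\chi}{z}+O(z^{-2})\Big].\label{Wasym}
\end{eqnarray}

\section{The pumping term}
\label{Sec:Pumping}

Equation~(\ref{NLSE}) gives $dN/dt=2bN$. Therefore $u=\psi/\sqrt N$ satisfies
$$
iu_t+u_{xx}+N(t)|u|^2u=0 .
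$$
This is a Hamiltonian system with a slowly varying parameter. It is integrable for each $N$, with actions $I_j/N$. We apply to it the averaging principle~\cite{AKN}:

(A1) \emph{As $b\to0$, the quantities $I_j/N$ are conserved and the angles remain uniformly distributed.}

For $A_0\to0$ the noise~(\ref{seed}) then leads to
\begin{equation}\label{Ij}
I_j=Nn(k_j)\Delta k .
\end{equation}
The ensemble fills one invariant torus. It is therefore stationary whenever the pumping is switched off, and independent of $A_0$ and $b(t)$, as observed in~\cite{AZ20,AGMZ}. The energy balance $dE/dt=2b(E+H_{nl})$ becomes
\begin{equation}\label{balance}
N\frac{dE}{dN}=E+H_{nl},\qquad \kappa_4=-2\frac{d}{dN}\frac EN .
\end{equation}

To find the torus, integrate Eq.~(\ref{actions}) by parts. The two banks of a cut contribute equally, and its upper and lower halves are mirror images. So each bank of the upper half, passed in the left-to-right order, gives $\im\int z\,dp=\pi I_j/2$. Now go from $z_j$ down the right bank of its cut, along the real axis, where $z\,dp$ is real, and up the left bank of the next cut. This yields the exact relation
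\begin{equation}\label{exact}
\im\int_{z_j}^{z_{j+1}}\!z\,dp=\frac{a(k_j)+a(k_{j+1})}{2}\,\Delta k,
\end{equation}
where
\begin{equation}\label{a}
a(k)=\pi Nn(k).
\end{equation}

The second assumption is of the kind made in the thermodynamic limit of finite-gap solutions~\cite{ET}:

(A2) \emph{As $L\to\infty$, the branch points keep their order and fill, with spacing $O(1/L)$, a piecewise smooth curve $Z(k)=X(k)+i\im Z(k)$. The cuts stay in the region $\Omega$ between this curve and the real axis. The functions $p$ and $W_y$ converge outside $\Omega$, uniformly up to the arcs on which branch points have not collided. The limit is piecewise smooth in $N$ and may be differentiated.}

When all actions are equal, the behavior assumed for the branch points and $p$ can be seen explicitly. Then $D=2\cos(Lz/2)/\cosh(L\eta_0/2)$, which is the case of a periodic train of $\delta$-pulses. The points $z_j=k_j+i\eta_0$ stay ordered for all $\eta_0$, and $p=z-i\eta_0+O(1/L)$ above them.

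We call an arc without collisions \emph{free}. On it Eq.~(\ref{pzj}) gives $p(Z(k))=k$. The left-hand side of Eq.~(\ref{exact}) equals
$$
\Delta k\,\im z_{j+1}-\im\int_{z_j}^{z_{j+1}}(p-k_j)\,dz .
$$
The last term is $o(1/L)$, because the path has length $O(1/L)$ and $p-k_j\to0$ on it. Hence on a free arc
\begin{equation}\label{free}
p(Z(k))=k,\qquad \im Z(k)=a(k).
\end{equation}

We treat collisions for spectra that are even and decrease for $k>0$. Then $D$ is even, it is real on the imaginary axis, and $z_{-j}=-z_j^*$. Since $a(k)$ is monotonic on each half of the curve, only $z_j$ and $z_{-j}$ can meet, and they meet on the imaginary axis. Afterwards they separate along the axis and open a gap $|D|>2$ between two bands $|D|\le2$. The integrals~(\ref{exact}) are continuous at the collision, which an arbitrarily small asymmetry of the noise would remove. We therefore understand (A1) as preserving Eq.~(\ref{exact}) through it.

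On the right bank of the axis, $p=k_j+i\gamma$ in the $j$th gap. There $z\,dp$ is real and does not contribute to Eq.~(\ref{exact}). On the band between the gaps $j$ and $j+1$, $p$ is real and runs from $k_j$ to $k_{j+1}$. So Eq.~(\ref{exact}) states exactly that the mean height of this band is $[a(k_j)+a(k_{j+1})]/2$. In the limit, $\re p=k$ at the height $a(k)$. Outside $\Omega$ the function $\gamma$ is proportional to the Lyapunov exponent and is nonnegative. The two kinds of arcs are thus described together, for $k>0$, by
\begin{eqnarray}
&\im Z(k)=a(k),\qquad \re p(Z(k))=k,&\label{bc1}\\
&X\ge0,\qquad\gamma(Z)\ge0,\qquad X\,\gamma(Z)=0.&\label{bc2}
\end{eqnarray}

The integrals of motion follow from the contour integral $C_m=-(2\pi im)^{-1}\oint z^m dp$. We contract the contour onto the curve and its mirror image. On the axis the terms with $d\gamma$ cancel between the two banks, so
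\begin{equation}\label{Cm}
C_m=\frac1{\pi m}\int\im Z^m(k)\,dk .
\end{equation}
A single soliton with eigenvalue $Z$ contributes $4\im Z^m/(mL)$ to $C_m$. The grown state is therefore a gas with $dk/4\pi$ solitons per unit length at $Z(k)$, whose amplitudes are $\sqrt2\,\pi Nn(k)$. The free arcs, where $\gamma=0$, form a soliton condensate in the sense of~\cite{ET}. The rest is a bound-state gas. For $m=3$, Eq.~(\ref{Cm}) reads
\begin{equation}\label{E}
E=N\int nX^2dk-\frac{\kappa_*N^3}{4}.
\end{equation}

\section{Results}
\label{Sec:Results}

We begin with the stage at which the whole curve is free. No symmetry of $n$ is needed here. The function $p$ is real and increasing along the boundary of the exterior of $\Omega$, so it maps this exterior conformally onto the upper half-plane. By Eq.~(\ref{free}), the inverse map has imaginary part $a(k)$ on the real axis. Together with $z-p\to0$ at infinity, this fixes it:
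\begin{equation}\label{map}
z(p)=p+N\int\frac{n(k)\,dk}{k-p}.
\end{equation}
Its boundary values are
\begin{equation}\label{X}
X(k)=k-Nh(k),\qquad h(k)={\rm p.v.}\!\int\frac{n(s)\,ds}{k-s}.
\end{equation}
The solution is valid up to the intensity $N_c$ at which the curve $Z(k)$ first ceases to be simple. For an even single-humped spectrum this happens when $X$ first vanishes at the right half of the curve:
\begin{equation}\label{Nc}
N_c=\inf_{k>0}\frac{k}{h(k)} .
\end{equation}
The function~(\ref{map}) is known as the generator of conservation laws for the Benney--Vlasov system~\cite{Benney}. The equation $z'(p)=0$ is the long-wave limit of Alber's dispersion relation for a random wave field~\cite{Alber}. So, if the infimum in Eq.~(\ref{Nc}) is reached at $k\to0$, then $N_c$ is Alber's instability threshold.

Inverting the series~(\ref{map}) gives every $C_m$ as a polynomial in $N$. In particular, $E=Nm_2-N^2$, and Eq.~(\ref{balance}) yields
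\begin{equation}\label{below}
H_l=Nm_2,\quad H_{nl}=-N^2,\quad\kappa_4=2,\quad\alpha=\frac N{m_2}.
\end{equation}

We can obtain the entire PDF as well. By Eq.~(\ref{Wreal}) and (A2), the limit of $W_y$ is real on the boundary of $\Omega$. As a function of $p$ it is then real on the real axis, and extends by reflection to an entire function. By Eq.~(\ref{Wasym}), the entire function $e^{-yp}\,dW_y/dp$ tends to $1$ at infinity, so it equals $1$ identically. Therefore
$$
\frac{dW_y}{dz}=e^{yp}\frac{dp}{dz}=e^{yz}\Big[1+\frac{yN}{z}+O(z^{-2})\Big].
$$
Comparison with Eq.~(\ref{Wasym}) gives $\partial_y\ln\chi=-Ny$, that is, $\chi=e^{-Ny^2/2}$. Thus $\re\psi$ is Gaussian with variance $N/2$. The torus is invariant under a constant phase shift of $\psi$, and hence
\begin{equation}\label{PDF}
\mathcal P(I)=e^{-I}\qquad\mbox{for } N<N_c .
\end{equation}
This confirms $\kappa_4=2$ by a route that does not use the energy balance. Below the threshold, rogue waves are exactly as frequent as in a linear random field.

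We now pass to arbitrary $N$, for even single-humped spectra. It suffices to work in the quadrant $\xi,\eta>0$. Let $\ell(\eta)$ be the inverse of $a(k)$ for $k>0$, continued by zero above $a(0)$, and let $\nu=-\ell'\ge0$. Then $\Omega$ is the set $\xi\le X(\ell(\eta))$. Following Baiocchi's treatment of the dam problem~\cite{Friedman}, we put $U=0$ in $\Omega$ and
$$
U(\xi,\eta)=\int_{X(\ell(\eta))}^{\xi}\gamma(\xi',\eta)\,d\xi'
$$
outside it. The Cauchy--Riemann equations and Eqs.~(\ref{bc1})--(\ref{bc2}) give, outside $\Omega$,
\begin{equation}\label{gradU}
U_\xi=\gamma,\qquad U_\eta=\re p-\ell(\eta).
\end{equation}
Both derivatives vanish on the free arcs. So $U$ solves the obstacle problem
\begin{eqnarray}
&U\ge0,\qquad\nabla^2U=\nu(\eta)\,\mathbf 1_{\{U>0\}},&\label{obstacle}\\
&U=0\mbox{ on both axes},\quad U-\xi\eta\mbox{ bounded}.&\nonumber
\end{eqnarray}

The solution is unique. Indeed, on the set where $U_1>U_2$ the difference of two solutions is bounded and subharmonic, and it vanishes on the boundary, so this set is empty. A solution exists by the standard Perron construction~\cite{Friedman}, between the barriers $\xi\eta-\int_0^\eta\ell\,d\eta'$ and $\xi\eta$. Comparison with its horizontal translates shows that $U_\xi\ge0$. The set $U=0$ thus has the required shape, and Eq.~(\ref{gradU}) recovers $p$. Hence Eqs.~(\ref{bc1})--(\ref{bc2}) determine the state for every $N$.

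For $N\le N_c$ this state is~(\ref{map}). For $N>N_c$ we must have $\gamma>0$ on a part of the curve, since otherwise Eq.~(\ref{X}) would hold and give $X<0$ somewhere. The bound-state gas therefore appears exactly at $N_c$.

To find the moments, define $\omega(z)$ by
$$
\frac{d\omega}{dz}=N\frac{\partial p}{\partial N}+z\frac{\partial p}{\partial z}.
$$
For an even spectrum $p$ is odd. Equations~(\ref{expansion}) and~(\ref{balance}) then give, up to a real constant,
\begin{equation}\label{omega}
\omega=\frac{z^2}{2}+\frac{\Pi}{2z^2}+O(z^{-4}),\qquad\Pi=2E-H_{nl}.
\end{equation}
By Eq.~(\ref{gradU}), $U=\im\int p\,dz-\int_0^\eta\ell\,d\eta'$. The last integral is homogeneous of degree one in $(N,\eta)$. Consequently the harmonic function $T=\im\omega$ equals
\begin{equation}\label{T}
T=(N\partial_N+\xi\partial_\xi+\eta\partial_\eta-1)\,U .
\end{equation}
It vanishes on both axes. It also vanishes on the free arcs, where $U$ takes its minimal value zero and all its first derivatives vanish. We claim that outside $\Omega$
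\begin{equation}\label{sandwich}
\xi\gamma\le T\le\gamma\re p .
\end{equation}

For the right inequality, note that $\gamma\re p-T=\im(p^2/2-\omega)$ is harmonic. It equals zero on the real axis and the free arcs, and $\ell\gamma\ge0$ on the imaginary axis. By Eqs.~(\ref{expansion}) and~(\ref{omega}), at infinity
\begin{equation}\label{tail}
\gamma\re p-T=\frac{N^2(\kappa_4-2)}{2}\,\frac{\xi\eta}{|z|^4}+O(|z|^{-4}).
\end{equation}
By the maximum principle it is nonnegative, and so $\kappa_4\ge2$. For $N>N_c$ its boundary values are not all zero, so it is positive. In its expansion over $|z|^{-2m}\sin(2m\arg z)$ only the term $m=1$ keeps its sign in the quadrant, and this term must then be present. Hence
\begin{equation}\label{strict}
\kappa_4>2\quad\mbox{if and only if}\quad N>N_c .
\end{equation}

For the left inequality we first show that $\gamma_\xi\ge0$. Extend $\gamma$ by zero into $\Omega$, and evenly to $\xi<0$. It is subharmonic in the upper half-plane: it is nonnegative, vanishes on $\Omega$, and $\gamma_\xi$ jumps by $2\nu\ge0$ across the rest of the imaginary axis. Fix $\xi_0>0$ and consider
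$$
\gamma(\xi,\eta)-\gamma(2\xi_0-\xi,\eta),\qquad\xi>\xi_0 .
$$
This difference is superharmonic outside $\Omega$. It vanishes at $\xi=\xi_0$, on the real axis and at infinity. It vanishes in $\Omega$ too, because the reflected point also lies in $\Omega$. So it is nonnegative, which gives $\gamma_\xi\ge0$. Now $T-\xi\gamma$ is bounded, vanishes on the whole boundary, and has Laplacian $-2\gamma_\xi\le0$. It is therefore nonnegative, and Eq.~(\ref{sandwich}) is established.

On a free arc put $v(k)=d\omega/dp$. Both $T$ and $\gamma$ vanish there, so $v$ is the limit of $T/\gamma$. Equation~(\ref{sandwich}) turns into
\begin{equation}\label{v}
0\le X(k)\le v(k)\le k\qquad(k>0).
\end{equation}
Next, we contract the contour in $\Pi=-(2\pi i)^{-1}\oint z^2d\omega$ as we did for Eq.~(\ref{Cm}). Since $d\omega$ is real on the curve and $\im Z^2=2aX$, only the free arcs contribute:
$$
\Pi=2N\int nXv\,dk .
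$$
Combining this with Eq.~(\ref{E}), and using $H_{nl}=2E-\Pi$ and $H_l=\Pi-E$, we get
\begin{eqnarray}
\kappa_4&=&\kappa_*N+\frac4N\int nX(v-X)\,dk,\label{k4}\\
H_l&=&\frac{\kappa_*N^3}{4}+N\int nX(2v-X)\,dk .\label{Hl}
\end{eqnarray}
By Eq.~(\ref{v}), $0\le X(v-X)\le k^2/4$ and $0\le X(2v-X)\le k^2$. With $\kappa_4\ge2$, this gives the bounds~(\ref{main}), and also
\begin{equation}\label{Hlbounds}
0\le H_l-\frac{\kappa_*N^3}{4}\le Nm_2 .
\end{equation}
At large $N$ we thus have $\kappa_4=\kappa_*N+O(1/N)$ and $\alpha\to2$. The soliton wavenumbers stay bounded while the amplitudes grow as $N$, which explains the bound-state limit seen in~\cite{AGMZ}. The number of solitons is fixed and their widths shrink as $1/N$, so the gas eventually becomes rarefied.

Two spectra can be solved in closed form at all intensities. For the semicircle $n=2\sqrt{\theta^2-k^2}/\pi\theta^2$ we have $h=2k/\theta^2$ on the support, $N_c=\theta^2/2$, $m_2=\theta^2/4$ and $\kappa_*=4/\theta^2$. Let $r=N/N_c$. For $r\le1$ the curve is the half-ellipse
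$$
Z(k)=(1-r)k+ir\sqrt{\theta^2-k^2}.
$$
It passes through the circular condensate at $r=1/2$ and collapses to the Weyl condensate at $r=1$. The PDF remains exponential while $\alpha=2r$ grows from $0$ to $2$. The end point agrees with the exponential PDF found numerically for modulational instability~\cite{AZ15}. For $r\ge1$, substitution shows that Eqs.~(\ref{bc1})--(\ref{bc2}) are solved by $X=0$ and
$$
p=\Big(1-\frac1r\Big)z+\frac1r\sqrt{z^2+r^2\theta^2}.
$$
Hence
\begin{equation}
\kappa_4=2\max(1,N/N_c).
\end{equation}
The lower bound in Eq.~(\ref{main}) is attained for all $N$, and the upper bound at $r=1/2$.

The rectangle $n=1/2\theta$, $|k|<\theta$, is the limit of the steep super-Gaussian spectra used in~\cite{AZ20}. Here $N_c=0$, and all solitons lie on a horizontal segment at the height $a=\pi N/2\theta$. Let $\zeta$ be the Weierstrass function with half-periods $\theta$ and $ia$, and set
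\begin{equation}\label{rect}
z=N\Big[\zeta(w)-\frac{\zeta(\theta)}{\theta}\,w\Big],\qquad p=z+w .
\end{equation}
The first function maps the strip $-a<\im w<0$, taken modulo $2\theta$, onto the upper half-plane with a horizontal slit. By Legendre's relation the slit is at the height $\pi N/2\theta=a$, so $\gamma=0$ on it. The value of $p$ grows from $0$ at the middle of the upper bank to $\theta$ at the middle of the lower bank, and $\re p=\theta$ on the axis below the slit. Thus Eqs.~(\ref{bc1})--(\ref{bc2}) hold.

Expanding Eq.~(\ref{rect}) at $w=0$ gives $E=-N^3\zeta(\theta)/\theta$. Legendre's relation and the standard series for $\zeta(ia)$ bring this to the form
$$
\frac EN=\frac{\theta^2}{3}-N-2\theta^2\sum_{m\ge1}\frac1{\sinh^2ms},\qquad s=\frac{2\theta^2}{N}.
$$
We write the sum as $4\sum_{m,l\ge1}l\,e^{-2mls}$, apply Eq.~(\ref{balance}), and sum over $m$ first. The result is
\begin{equation}\label{k4rect}
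\kappa_4=2+4\sum_{l\ge1}\Big(\frac{ls}{\sinh ls}\Big)^2 .
\end{equation}
For small $N$ the excess over $2$ is of order $s^2e^{-2s}$, beyond all orders in the nonlinearity. For large $N$ the sum becomes an integral and gives $\pi^2N/3\theta^2=\kappa_*N$, as it should.

Finally, we turn to the published simulations. The base run of~\cite{AGMZ} satisfies the adiabatic criterion and has $n=\sqrt{2/\pi}\,e^{-2k^2}$ and $N=1$. For this spectrum $m_2=1/4$ and $\kappa_*=8\pi/3\sqrt3$. Also, $h(k)$ is a Dawson integral with $h\le4k$ and $h'(0)=4$, so $N_c=1/4$. Table~\ref{tab} compares the run with Eqs.~(\ref{main}), (\ref{a}) and~(\ref{Hlbounds}). The energies and $\kappa_4$ lie inside the predicted intervals, within about $2\%$ of their lower ends, as expected at $N=4N_c$. The height of the standing peaks reported there agrees with the largest soliton amplitude.

\begin{table}[t]
\caption{Gaussian noise spectrum at $N=1$. The theory has no adjustable parameters.}
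\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Theory & Simulation~\cite{AGMZ}\\
\hline
$\kappa_4$ & $4.84$--$5.09$ & $4.9$\\
$|H_{nl}|$ & $2.42$--$2.54$ & $2.43$\\
$H_l$ & $1.21$--$1.46$ & $1.23$\\
Peak amplitude & $2\sqrt\pi\approx3.54$ & $\simeq3.5$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The noise of~\cite{AZ20}, $n\propto\exp(-2|k/4|^{32})$, is nearly rectangular with $\theta\approx3.85$. Its edge has relative width $1/32$, so Eq.~(\ref{Nc}) gives $N_c\approx2\theta^2/\ln64\approx7$ with logarithmic accuracy. The final intensity $N=1$ is well below this value. Even for a perfectly sharp edge, Eq.~(\ref{k4rect}) gives $\kappa_4-2<10^{-20}$.

The adiabatic limit for this noise is therefore $\kappa_4=2$ with an exponential PDF, whereas $\kappa_4\approx2.12$ and a heavy tail were measured. That run ended with $b/\Delta k^2\approx160$, far outside the condition $b\ll\Delta k^2$ established later in~\cite{AGMZ}. We attribute the excess to the finite pumping rate, and predict that it disappears in a long box once this condition is met. This prediction remains to be tested.

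\section{Conclusions}
\label{Sec:Conclusions}

Under the assumptions (A1) and (A2), we have determined the state produced by adiabatic growth of integrable turbulence. The pumping multiplies all actions by a common factor, and so the noise spectrum becomes the distribution of soliton amplitudes, Eq.~(\ref{a}). The soliton wavenumbers are given by the conformal map~(\ref{map}) below the threshold, and by the obstacle problem~(\ref{obstacle}) above it.

The enhancement of rogue waves in this regime is a threshold effect. Below $N_c$ the one-point statistics is Gaussian, although the potential energy may exceed the kinetic one. Above $N_c$ a part of the condensate turns into a bound-state gas, and $\kappa_4$ exceeds $2$ and grows without bound as $\kappa_*N$. The theory reproduces the strongly nonlinear base run of~\cite{AGMZ} and gives a direct test for future simulations: with the same Gaussian noise, the PDF should stay exponential up to $N=1/4$.

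Several questions remain open. We have not treated asymmetric or multi-humped spectra beyond the threshold, nor computed the Fourier spectrum of the grown field. Above the threshold we have found $\kappa_4$ but not the full PDF, for which Eqs.~(\ref{chi})--(\ref{Wasym}) are an exact starting point. A mathematical proof of (A1) and (A2) is also still needed.

\end{document}
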